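# Sharp Hölder estimates for linearized Monge–Ampère equations in divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\in C^{1,\alpha}$ be convex, with Hessian determinant between two positive constants, and let $U=\operatorname{cof}D^2u$. We prove interior and global Hölder estimates for $\operatorname{div}(UDv)=\operatorname{div}F$ when $F\in L^q$ and $q>n(1+\alpha)/(2\alpha)$. In the interior this threshold is exact for each potential: the endpoint estimate is equivalent to $C^{1,\alpha}$ regularity of $u$. The upper bound on the determinant can be replaced by a doubling condition, and the maximum principle needs neither. For zero boundary data the global estimates hold on every bounded convex domain.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open and convex, and let $u\in C^3(\Omega)$ with $D^2u>0$. Put
$$f=\det D^2u,\qquad d\mu=f\,dx,\qquad U=f\,(D^2u)^{-1},\qquad Lv=\operatorname{div}(UDv)=U^{ij}v_{ij}.$$
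We study weak solutions of
$$Lv=\operatorname{div}F.\tag{1}$$
The sections of $u$ are
$$S(x,h)=\{z\in\Omega:b_x(z)<h\},\qquad b_x(z)=u(z)-u(x)-Du(x)\cdot(z-x).$$
We call $f$ *pinched* if $0<\lambda\le f\le\Lambda$. For $0<\alpha\le1$ set
$$q_\alpha=\frac{n(1+\alpha)}{2\alpha}.$$

### Previous results

For $F=0$ the interior Hölder estimate is due to Caffarelli and Gutiérrez [2]. Maldonado [13] extended it to doubling measures. For $F\ne0$, Loeper [11] treated nearly constant $f$, and Le [9] treated pinched $f$ and bounded $F$ in the plane. Wang [18] and Gu and Le [7] assumed $(D^2u)^{1/2}F\in L^q$ with $q>n$.

The strongest results we know in general dimension are those of Cui, Gu, Le, Wang and Zhou [3], for pinched $f$. They prove the interior estimate for bounded $F$ (Theorem 1.1) and for $F\in L^q$ with $q$ large (Theorem 4.3). They also prove a global estimate on uniformly convex $C^3$ domains with $u|_{\partial\Omega}\in C^3$ (Theorem 1.4).

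Their $L^q$ results use bounds for $u$ in both $C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ (see [1, 4, 17]). Their Propositions 3.4 and 5.5 require, respectively,
$$q>\max\Big\{q_\alpha,\ 2+\frac2\varepsilon\Big\}\quad\text{(interior)},\qquad q>\Big(2+\frac{(n-2)(1+\alpha)}{\alpha}\Big)\Big(1+\frac1\varepsilon\Big)\quad\text{(global)}.\tag{2}$$
In the plane, the optimal interior $\varepsilon$ was recently found in [12].

### New results

We remove Hessian integrability from the problem. We also replace pinching by the following form of the doubling condition on a section $S=S(x,h)$, where $\Theta\ge1$:
$$\mu(S)\,|S|\le\Theta h^n.\tag{D}$$
If $f$ is pinched, then (D) holds with $\Theta=C_n\Lambda/\lambda$ for all sections, including those that reach $\partial\Omega$. It also holds, uniformly in $\epsilon>0$, when $f$ is comparable to $(\epsilon+x_1^2)^{a/2}$ with $a>-1$ (see Section 2). Thus (D) gives neither an upper nor a lower bound on $f$.

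We allow two kinds of data:

* **(I)** $f\ge\lambda>0$, $\ q_\alpha<q\le\infty$, and $\|F\|_*:=\|F\|_{L^q}<\infty$.
* **(II)** $2q_\alpha<q\le\infty$ and $\|F\|_*:=\|F/f\|_{L^q(\mu)}<\infty$, with no lower bound on $f$.

The norms are taken over the domain of the equation. In case (I), constants $C$ may depend on $\lambda$. The *shape* of a convex set means an upper bound for its diameter and a lower bound for its inradius. In interior statements we fix $x_0,h_0$ and write $S_t=S(x_0,th_0)$.

**Theorem A (interior estimate).** *Suppose that $S_4\Subset\Omega$, that (D) holds for all sections compactly contained in $\Omega$, and that $[Du]_{C^\alpha(S_2)}\le M$. Let $p>0$, and let $v\in W^{1,2}_{\rm loc}(S_2)$ solve (1) in $S_2$ with data (I) or (II). Then*
$$\|v\|_{C^\gamma(S_1)}\le C\big(\|F\|_*+\|v\|_{L^p(S_2,\mu)}\big).\tag{3}$$
*Here $\gamma=\gamma(n,\Theta,\alpha,q)>0$, and $C$ depends also on $p,M,h_0$ and the shape of $S_4$.*

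*The hypothesis on $Du$ holds automatically for $\alpha=c_n/\Theta$, with $M$ depending only on $n,\Theta,h_0$ and the shape of $S_4$.*

For pinched $f$, the inradius of $S_4$ is controlled by $n,\Lambda,h_0$ and $\operatorname{diam}S_4$, by (5) below. So Theorem A contains [3, Theorems 1.1 and 4.3], and it allows every $q\ge C_n\Lambda/\lambda$.

The exponent $q_\alpha$ is exact. Write $\|F\|_{L^{q,1}}=\int_0^\infty F^*(s)s^{1/q-1}ds$, where $F^*$ is the decreasing rearrangement of $|F|$.

**Theorem B (endpoint and converse).** *Let $f$ be pinched, $S_4\Subset\Omega$ and $0<\alpha<1$. Let $A$ be the least constant such that*
$$\|w\|_{L^\infty(S_1)}\le A\,\|F\|_{L^{q_\alpha,1}(S_2)}$$
*whenever $w\in W_0^{1,2}(S_2)$ solves $Lw=\operatorname{div}F$. Then*
$$C^{-1}[Du]_{C^\alpha(S_{1/2})}\le A^{1+\alpha}\le C\,[Du]_{C^\alpha(S_2)},$$
*where $C=C(n,\lambda,\Lambda,\alpha,h_0,\operatorname{diam}S_4)$.*

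For global estimates we assume that $u$ is *regular*, meaning that $D^2u$ and $(D^2u)^{-1}$ are bounded on $\Omega$. No estimate depends on these bounds. When $f\ge\lambda$, this is the qualitative assumption $u\in C^{1,1}(\overline\Omega)$ made in [3].

**Theorem C (global estimates).** *Let $\Omega$ be any bounded convex domain, and let $u$ be regular with $[Du]_{C^\alpha(\overline\Omega)}\le M$. Let $v\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ solve (1).*

*(a) For data (I), without assuming (D),*
$$\|v\|_{L^\infty(\Omega)}\le\|v\|_{L^\infty(\partial\Omega)}+C\|F\|_{L^q(\Omega)},$$
*where $C$ depends only on $n,\lambda,\alpha,q,M$ and the shape of $\Omega$.*

*(b) Suppose that (D) holds for all sections and that $v=0$ on $\partial\Omega$. Then, for data (I) or (II),*
$$\|v\|_{C^\gamma(\overline\Omega)}\le C\|F\|_*.$$
*Here $\gamma=\gamma(n,\Theta,\alpha,q)>0$, and $C$ depends also on $M$ and the shape of $\Omega$.*

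*(c) Suppose that all sections satisfy (D) and $\operatorname{diam}S(x,h)\le M_1h^s$, where $s>0$. Then (b) holds for arbitrary $C^\sigma$ boundary values, with $\|v\|_{C^\sigma(\partial\Omega)}$ added to $\|F\|_*$. Now $\gamma$ depends also on $s,\sigma$, and $C$ on $s,\sigma,M_1$.*

Parts (a) and (b) need no boundary smoothness, quadratic separation or modulus of strict convexity. For example, for pinched $f$, Savin and Zhang [16] bound $u$ in some $C^{1,\alpha}(\overline\Omega)$ when $\Omega$ is uniformly convex and $\partial\Omega$, $u|_{\partial\Omega}$ are only $C^{2,\sigma}$.

Under the hypotheses of [3, Theorem 1.4], a bound on $[Du]_{C^\alpha(\overline\Omega)}$ holds by [3, Lemma 5.1]. By linearity, part (b) and the case $F=0$ of that theorem extend it to every $q>q_\alpha$.

Section 8 gives pinched potentials for which our estimates are uniform for every $q>n$, while the thresholds in (2) are as large as we please. We do not claim that $\gamma$, or the range in (II), is optimal.

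### Method

The main tool is an $L^2$ estimate for the Dirichlet problem that holds for every convex potential (Proposition 3). It comes from a weighted Bochner–Reilly identity in the variable $y=Du(x)$. This step is inspired by the $L^2$ stability theory of Brenier potentials [14, 10]. In particular, Letrouit and Manole [10] use generalized Bochner and Reilly formulas for the linearized transport problem. The Dirichlet condition produces a boundary term of the wrong sign, which we control by comparison with a larger domain.

The passage to pointwise estimates uses contact sets, as in Savin [15], and Moser's logarithmic estimate.

## 2. Preliminaries

In Sections 2–5, $\Omega$ is bounded and $u$ is regular. For interior results we apply these sections on convex sets compactly contained in $\Omega$.

For an open convex $K\subset\Omega$ and $F\in L^2$, let $w_K\in W_0^{1,2}(K)$ solve $Lw_K=\operatorname{div}F$. We use the following qualitative facts from [6, Chapters 8 and 9]. Weak solutions of $LH=0$ are $C^2$. If $F\in L^q$ with $q>n$, then $w_K\in C(\overline K)$, $w_K=0$ on $\partial K$, and
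$$\|w_K\|_\infty\le C_u(\operatorname{diam}K)^{1-n/q}\|F\|_{L^q}.\tag{4}$$
The constant $C_u$ depends on the ellipticity of $U$ but not on $K$.

By John's lemma, an affine map makes $K$ *normalized*, that is, $B_1\subset K\subset B_n$. The equation $LH=0$ and the product $\mu(K)|K|$ are affine invariant. Dividing $u$ by $h$ divides this product by $h^n$. Note also that $Lb_x=nf$.

**Lemma 1.** *Let $K\subset\Omega$ be open and convex, and let $\psi\in C^2(K)\cap C(\overline K)$ satisfy $L\psi\le nf$. Suppose $x\in K$, $t>0$, and $\psi\ge\psi(x)+t$ on $\partial K$. Then*
$$\mu(\{\psi<\psi(x)+t\})\ge c_nt^n/|K|.$$
*If $K$ is normalized, the right side may be replaced by $c_nt^n/\operatorname{dist}(x,\partial K)$.*

*Proof.* Let $Q=\{p:\ p\cdot(z-x)<t\text{ for all }z\in\overline K\}$. For $p\in Q$, the function $\psi(z)-p\cdot(z-x)$ attains its minimum at a point where $\psi<\psi(x)+t$. This point is interior, so there $D\psi=p$ and $D^2\psi\ge0$. By the arithmetic–geometric mean inequality, at this point
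$$\det D^2\psi\le f\,\big(L\psi/(nf)\big)^n\le f.$$
The area formula gives $\mu(\{\psi<\psi(x)+t\})\ge|Q|$.

If $K$ is normalized, the convex set $\overline Q$ contains $B_{t/(2n)}$ and a vector of length $t/\operatorname{dist}(x,\partial K)$. This proves the second assertion. The first follows by affine invariance. ∎

**Lemma 2.** *Let $K$ be open and convex with $x\in K\subset S(x,r)$. Let $H\in C(\overline K)$ solve $LH=0$. Suppose that $m>0$, $H\le m$, $H(x)\ge7m/8$, and $H\le0$ on $\partial K\cap\{b_x<r\}$. Then $\mu(\{H>m/2\})\ge c_nr^n/|K|$.*

*Proof.* Let $\psi=b_x+2r(1-H/m)$. Then $\psi(x)\le r/4$, $\psi\ge r$ on $\partial K$, and $\{\psi<r\}\subset\{H>m/2\}$. Apply Lemma 1 with $t=r/2$. ∎

Let $S=S(x,h)$ be any section, and let $E$ be its John ellipsoid shrunk by one half about its center. After normalization, $0\le b_x\le h$ on $B_1$, so $|Db_x|\le2h$ on $E=B_{1/2}$. Hence $\mu(E)|S|\le C_nh^n$. Thus (D) follows from the doubling inequality $\mu(S)\le C\mu(E)$.

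This covers pinched $f$. It also covers the example after (D): for affine $\ell$ and $a>-1$, the integrals of $(\epsilon+\ell^2)^{a/2}$ over $B_{1/2}$ and $B_n$ are both comparable to $(\epsilon+\sup_{B_1}\ell^2)^{a/2}$.

The bound on $\mu(E)|S|$, and Lemma 1 with $\psi=b_x$, give the usual volume estimates:
$$|S|\le C_n\lambda^{-1/2}h^{n/2}\ \text{ if }f\ge\lambda,\qquad |S|\ge c_n\Lambda^{-1/2}h^{n/2}\ \text{ if }f\le\Lambda\text{ and }S\Subset\Omega.\tag{5}$$

## 3. An $L^2$ estimate for arbitrary convex potentials

**Proposition 3.** *For every open convex $K\subset\Omega$ and every $F\in L^2(K)$,*
$$\int_Kw_K^2\,d\mu\le25n\,\big(\operatorname{diam}Du(K)\big)^2\int_K\frac{|F|^2}{f}\,dx.$$

*Proof.* **Step 1: reductions.** If convex domains $K_j$ increase to $K$, then $w_{K_j}\to w_K$ in $W^{1,2}$. Indeed, $w_{K_j}$ is the energy projection of $w_K$ onto $W_0^{1,2}(K_j)$. So we may assume that $K=\{\rho_0<0\}\Subset\Omega$, where $\rho_0\in C^\infty(\mathbb R^n)$ and $cI\le D^2\rho_0\le CI$ for some $c,C>0$.

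We shall prove that, for each unit vector $e$ and each $w\in C^\infty(\overline K)$ vanishing on $\partial K$,
$$\|\partial_ew\|_{L^2(K,\mu)}\le5\,\operatorname{osc}_K(\partial_eu)\,\|g\|_{L^2(K,\mu)},\qquad g:=Lw/f.\tag{6}$$
By density, (6) then holds on $W^{2,2}(K)\cap W^{1,2}_0(K)$. Choose $w$ in this space with $Lw=fw_K$. Then
$$\int_Kw_K^2\,d\mu=-\int_KF\cdot Dw\,dx\le\Big(\int_K\frac{|F|^2}f\,dx\Big)^{1/2}\|Dw\|_{L^2(K,\mu)},$$
and the proposition follows from (6).

To prove (6), take $e=e_n$. Form the supremum of the tangent planes of $u$ at the points of a small neighborhood of $\overline K$, mollify it, and add $\epsilon\sqrt{1+|x|^2}$. This gives smooth functions on $\mathbb R^n$ with positive definite Hessians that approximate $u$ in $C^2(\overline K)$. The oscillations over $\mathbb R^n$ of their $x_n$-derivatives approximate $\operatorname{osc}_Ku_n$.

After subtracting a linear function and multiplying by a constant, we may therefore assume that $u\in C^\infty(\mathbb R^n)$, $D^2u>0$ and $|u_n|\le1$ on $\mathbb R^n$. It remains to show that
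$$\int_Kw_n^2\,d\mu\le100\int_Kg^2\,d\mu.\tag{7}$$

**Step 2: an integral inequality.** Let $G=\{\rho<0\}$ be a nonempty bounded domain, with $\rho$ smooth and convex, and let $\nu$ be its outer normal. Let $w\in C^\infty(\overline G)$ vanish on $\partial G$, and put $g=Lw/f$ and $P=(D^2u)^{-1}$.

Regard $V=D_xw$ as a vector field in the variable $y=Du(x)$. Then $D_yV=(D^2w)P$, so
$$\operatorname{div}_yV=g,\qquad J:=\operatorname{tr}\big[(D_yV)^2\big]=|P^{1/2}(D^2w)P^{1/2}|^2\ge0.$$
The field $X=gV-(D_yV)V$ satisfies $\operatorname{div}_yX=g^2-J$. For a smooth function $\eta=\eta(y_n)$ it follows that
$$\operatorname{div}_y\big(\eta X+\eta'V_nV\big)=\eta(g^2-J)+2\eta'gV_n+\eta''V_n^2.\tag{8}$$

We integrate (8) over $Du(G)$. The vector area element of its boundary is $U\nu\,d\sigma$, where $d\sigma$ is surface measure on $\partial G$. Write $U^{\nu\nu}=U\nu\cdot\nu$ and
$$P_T=P-\frac{P\nu\otimes P\nu}{P\nu\cdot\nu}.$$
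Then $P_T\ge0$, $P_T\nu=0$ and $\operatorname{tr}(P_TD^2u)=n-1$.

On $\partial G$ we have $V=w_\nu\nu$, and $D^2w=w_\nu D^2\rho/|D\rho|$ as bilinear forms on the tangent space. Therefore
$$V\cdot U\nu=w_\nu U^{\nu\nu},\qquad X\cdot U\nu=w_\nu U^{\nu\nu}\operatorname{tr}(P_TD^2w)=w_\nu^2U^{\nu\nu}\frac{\operatorname{tr}(P_TD^2\rho)}{|D\rho|}.$$
If $\eta\ge0$ on $[-1,1]$, we obtain
$$\int_G(-\eta'')w_n^2\,d\mu+\int_{\partial G}w_\nu^2U^{\nu\nu}\,\frac{\eta\operatorname{tr}(P_TD^2\rho)+\eta'\rho_n}{|D\rho|}\,d\sigma\le\int_G(\eta g^2+2\eta'gw_n)\,d\mu.\tag{9}$$
Here $\eta,\eta',\eta''$ are evaluated at $u_n$.

**Step 3: a boundary estimate.** Return to $w$ and $g$ on $K$. We claim that
$$\int_{\partial K}w_\nu^2U^{\nu\nu}|\nu_n|\,d\sigma\le44\int_Kg^2\,d\mu.\tag{10}$$
We construct a domain $G\supset K$ that shares most of the upper boundary of $K$, and on which the boundary integrand in (9) is nonnegative.

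Fix $\delta>0$. Let $k\ge0$ be smooth and convex on $(0,\infty)$, with $k(0+)=\infty$ and $k=0$ on $[\delta,\infty)$. With $\rho_0^*$ the Legendre transform of $\rho_0$, define
$$\psi(x)=\max_{p_n>0}\big[p\cdot x-\rho_0^*(p)-k(p_n)\big].$$
The maximizer is unique and nondegenerate, and it equals $D\psi(x)$. So $\psi$ is smooth and convex, and $\psi_n>0$. Moreover $\psi\le\rho_0$, with equality on $\{\partial_n\rho_0>\delta\}$.

Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi(t)\ge t-1$. Choose $c_0$ so that $u-2x_n-c_0<0$ on $\overline K$. Set
$$\rho=\psi+\chi(u-2x_n-c_0),\qquad G=\{\rho<0\}.$$
The vector $p^0=Du(0)-2e_n$ has $p^0_n\le-1$. The second term of $\rho$ is at least $p^0\cdot x-C$. The first is at least $p\cdot x-C$ for all $p\in\overline B_{1/2}(-p^0)$. Hence $\rho\ge|x|/2-C$.

Thus $G$ is a bounded smooth convex domain containing $K$. We have $\rho=\rho_0$ near every point of $\Sigma_\delta:=\partial K\cap\{\partial_n\rho_0>\delta\}$. Also
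$$D^2\rho\ge\chi'D^2u,\qquad \rho_n\ge-3\chi'.$$

Take $\eta(t)=27-(t-2)^2$. On $[-1,1]$ we have $18\le\eta\le26$ and $2\le\eta'\le6$. On $\partial G$, therefore,
$$\eta\operatorname{tr}(P_TD^2\rho)+\eta'\rho_n\ge\big((n-1)\eta-3\eta'\big)\chi'\ge0.$$
On $\Sigma_\delta$ the left side is at least $2\rho_n$.

Let $\tilde g\in C^\infty(\overline G)$ be nonnegative, with $\tilde g\ge|g|$ on $K$. Solve $L\tilde w=-f\tilde g$ in $G$ with zero boundary values. The maximum principle gives $|w|\le\tilde w$ in $K$, so $|w_\nu|\le|\tilde w_\nu|$ on $\Sigma_\delta$. Applying (9) to $\tilde w$ gives
$$2\int_{\Sigma_\delta}w_\nu^2U^{\nu\nu}\nu_n\,d\sigma\le\int_G\big(26\tilde g^2+12|\tilde g\tilde w_n|-2\tilde w_n^2\big)\,d\mu\le44\int_G\tilde g^2\,d\mu.$$
Let $\tilde g\to|g|1_K$ in $L^2$, and then let $\delta\to0$. This bounds the part of the integral in (10) where $\nu_n>0$ by $22\int_Kg^2d\mu$. Reflecting $x_n$ gives the same bound where $\nu_n<0$. This proves (10).

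**Step 4: conclusion.** Apply (9) on $K$ with $\eta(t)=1-t^2$, and discard the nonnegative term containing $D^2\rho_0$. By (10),
$$2\int_Kw_n^2\,d\mu\le\int_K\big(88g^2+g^2+4|gw_n|\big)\,d\mu\le\int_K\big(93g^2+w_n^2\big)\,d\mu.$$
This proves (7). ∎

## 4. The maximum principle

For $S=S(x,h)$ define
$$\Phi(x,h)=\operatorname{diam}Du(S)\,\Big(\frac{|S|}{h^n}\int_S\frac{|F|^2}f\,dz\Big)^{1/2}.$$
The next result makes no quantitative assumption on $f$.

**Proposition 4.** *Let $F\in L^2(\Omega)$ and $0<\kappa\le1/2$. Suppose that $\Phi(x,h)\le Nh^\kappa$ for all $x\in\Omega$ and $h>0$. Then*
$$\|w_K\|_\infty\le C(n,\kappa)Nh^\kappa$$
*for every open convex $K$ contained in a section of height $h$.*

*Proof.* Replacing $F$ by $F1_{\{|F|\le j\}}$ does not increase $\Phi$, and the corresponding solutions converge in $W^{1,2}$ as $j\to\infty$. So assume that $F$ is bounded.

Let $W(h)$ be the supremum of $\|w_K\|_\infty$ over all $K$ as in the statement. Since $u$ is regular and $\Omega$ is bounded, such sets have diameter at most $C_u\min\{h^{1/2},1\}$. By (4),
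$$W_*:=\sup_{h>0}h^{-\kappa}W(h)<\infty.$$

Define $\epsilon$ by $8\epsilon^\kappa=1/2$. Take $K\subset S(x,h)$, and suppose that $m:=\|w_K\|_\infty>8W(\epsilon h)$. After a change of sign, $w_K(x_1)=m$ for some $x_1\in K$. Put
$$K'=K\cap S(x_1,\epsilon h),\qquad H=w_K-w_{K'}.$$
Then $LH=0$ in $K'$, and $H\le m$ by the maximum principle. Since $|w_{K'}|\le m/8$, we have $H(x_1)\ge7m/8$. Points of $\partial K'$ with $b_{x_1}<\epsilon h$ lie on $\partial K$, so $H$ vanishes there. Thus Lemma 2 applies.

On $\{H>m/2\}$ we have $w_K>m/4$. Lemma 2 and Proposition 3 give
$$c_nm^2(\epsilon h)^n\le|K|\int_Kw_K^2\,d\mu\le25n\,h^n\Phi(x,h)^2.$$
We conclude that
$$W(h)\le\max\{8W(\epsilon h),\ C_n\epsilon^{-n/2}Nh^\kappa\}.$$
Hence $W_*\le\max\{W_*/2,\ C_n\epsilon^{-n/2}N\}$, which proves the claim. ∎

**Lemma 5.** *Suppose $[Du]_{C^\alpha(\overline\Omega)}\le M$, and let $0<\beta<\beta_0:=\alpha/(1+\alpha)$. Then every section satisfies $\operatorname{diam}Du(S(x,h))\le Ch^\beta$. Here $C$ depends only on $\alpha,\beta,M$ and the shape of $\Omega$.*

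*Proof.* We may assume $h<1$. First let $x,x'$ satisfy both $b_x(x')\le h$ and $b_{x'}(x)\le h$. Put $p=Du(x')-Du(x)$ and $t=h^{1/(1+\alpha)}$. For $z\in\Omega$,
$$0\le b_x\big(x'+t(z-x')\big)\le h+t\,p\cdot(z-x')+Ct^{1+\alpha}.$$
Thus $p\cdot(z-x')\ge-Ch^{\beta_0}$. By symmetry, $-p\cdot(z'-x)\ge-Ch^{\beta_0}$ for $z'\in\Omega$. Adding, and using $p\cdot(x'-x)\ge0$, gives $p\cdot(z-z')\ge-Ch^{\beta_0}$. Letting $z,z'$ range over an inscribed ball yields $|p|\le Ch^{\beta_0}$.

Now let $z\in S(x,h)$. Put $\varphi(t)=b_x(x+t(z-x))$, $t_k=1-2^{-k}$ and $z_k=x+t_k(z-x)$. By convexity,
$$b_{z_k}(z_{k+1})+b_{z_{k+1}}(z_k)=\big(\varphi'(t_{k+1})-\varphi'(t_k)\big)(1-t_{k+1})\le\varphi(1)<h.$$
The first part applies to each consecutive pair, so
$$|Du(z)-Du(x)|\le Ckh^{\beta_0}+C2^{-k\alpha}.$$
Take $k=\lceil\log_2(1/h)\rceil$. ∎

We now estimate $\Phi$. For data (I), Hölder's inequality, Lemma 5 and (5) give
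$$\Phi(x,h)\le Ch^{\beta-n/2}|S|^{1-1/q}\|F\|_*\le Ch^{\beta-n/(2q)}\|F\|_*.$$
For data (II), under (D),
$$\Phi(x,h)\le Ch^\beta\big(h^{-n}|S|\,\mu(S)^{1-2/q}\big)^{1/2}\|F\|_*\le Ch^\beta\big(h^{-n}|S|\big)^{1/q}\|F\|_*\le Ch^{\beta-n/q}\|F\|_*.$$
Since $q_\alpha=n/(2\beta_0)$, in each case the exponent is positive when $\beta$ is close to $\beta_0$. Proposition 4 gives $\kappa=\kappa(n,\alpha,q)>0$ such that
$$\|w_{S(x,h)}\|_\infty\le Ch^\kappa\|F\|_*\qquad\text{for all }x\in\Omega,\ h>0.\tag{11}$$

**Proof of Theorem C(a).** For $h_\Omega=M(\operatorname{diam}\Omega)^{1+\alpha}$ we have $S(x,h_\Omega)=\Omega$. Apply (11) to $w_\Omega$ and the maximum principle to $v-w_\Omega$. ∎

## 5. Oscillation decay up to the boundary

**Proposition 6.** *Let $S=S(x,h)$ satisfy (D), and let $\Gamma=\partial S\cap\{b_x<h\}\subset\partial\Omega$. If $H\in C(\overline S)$ solves $LH=0$ in $S$, then*
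$$\operatorname{osc}_{S(x,h/32)}H\le\theta\operatorname{osc}_SH+3\operatorname{osc}_\Gamma H,$$
*where $\theta=\theta(n,\Theta)<1$. The last term is zero if $\Gamma$ is empty.*

*Proof.* Put $\delta=1/32$. We may assume that $u=b_x$, $h=1$ and $S$ is normalized. Then $\mu(S)\le C_n\Theta$, and $|Du(z)|\le1/\operatorname{dist}(z,\partial S)$. Constants below depend only on $n$ and $\Theta$.

We may also assume that $\min H=0$, $\max H=1$ and $\operatorname{osc}_\Gamma H\le1/3$. Replacing $H$ by $1-H$ if necessary, we have $H\ge1/3$ on $\Gamma$.

Suppose that $0<\epsilon\le\delta/3$ and that $x_1,x_2\in\{u<\delta\}\cap S$ satisfy $H(x_1)<\epsilon$ and $H(x_2)>1-\epsilon$. It suffices to bound $\epsilon$ from below.

**Step 1: a logarithmic estimate.** We have $u+3H\ge1$ on $\partial S$. By Lemma 1, the compact set
$$Z=\{z\in\overline S:u(z)+3H(z)\le1/2\}$$
lies at distance at least $r:=c_n/\Theta$ from $\partial S$. Define
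$$\phi=\max\Big\{0,\ \log\frac1{12(H+\epsilon)}\Big\}.$$
Then $\{u<1/4\}\cap\{\phi>0\}\subset Z$.

Take a cutoff $\zeta$ equal to $1$ on $Z$, supported in $S'=\{z\in S:\operatorname{dist}(z,\partial S)>r/2\}$, with $|D\zeta|\le C$. Testing $LH=0$ with $\zeta^2/(H+\epsilon)$ gives
$$\int_ZUD\phi\cdot D\phi\le4\int UD\zeta\cdot D\zeta\le C\int_{S'}\operatorname{tr}U.$$
Now $\operatorname{tr}U\le\det(I+D^2u)$, and the injective map $z\mapsto z+Du(z)$ is bounded by $C$ on $S'$. Hence $\int_{S'}\operatorname{tr}U\le C$. Since $|Up|^2\le(\operatorname{tr}U)\,Up\cdot p$ for every vector $p$, we obtain
$$\int_Z|UD\phi|\,dz\le C.\tag{12}$$

**Step 2: a Poincaré inequality in the gradient variable.** For $y\in\mathbb R^n$, let $\xi(y)$ be the unique minimizer of $u(z)-y\cdot z$ over $\overline S$. The map $\xi$ is continuous and equals $(Du)^{-1}$ on the open set $Du(S)$. If $\xi(y)\in S$, then $y=Du(\xi(y))$.

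Put $\tilde\phi=\phi\circ\xi$ and $O=\{y:u(\xi(y))<1/4\}$. On the open set $O$, the function $\tilde\phi$ vanishes outside the compact set $Du(Z)\subset Du(S)$. So it is locally Lipschitz on $O$. Changing variables in (12) gives $\int_O|D\tilde\phi|\,dy\le C$.

Let $B=B_{\delta/(2n)}$, so that $|p\cdot(z-z')|\le\delta$ for $p\in B$ and $z,z'\in\overline S$. Fix $y\in\mathbb R^n$, $p\in B$ and $0<t\le1$, and put $z_t=\xi((1-t)y+tp)$. The point $z_t$ minimizes
$$(1-t)(u(z)-y\cdot z)+t(u(z)-p\cdot z),$$
while $\xi(y)$ minimizes the first summand. So the second summand is no larger at $z_t$ than at $\xi(y)$. Therefore
$$u(z_t)\le u(\xi(y))+\delta.$$

Set $R=1+1/(\delta r)$ and
$$Y=\{y:\ |y|\le R,\ u(\xi(y))\le5\delta\}.$$
Since $6\delta<1/4$, every segment from $Y$ to $B$ lies in $O$. Let $\tilde\phi_B$ be the mean of $\tilde\phi$ over $B$. Integrating along these segments and averaging, as in [6, Lemma 7.16], gives
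$$|\tilde\phi(y)-\tilde\phi_B|\le C\int_O\frac{|D\tilde\phi(y')|}{|y-y'|^{n-1}}\,dy'\qquad(y\in Y).$$
Consequently
$$\int_Y|\tilde\phi-\tilde\phi_B|\,dy\le C.\tag{13}$$

**Step 3: a set where $\tilde\phi$ is large.** Let $\psi=u+(\delta/\epsilon)H$. Then $\psi\ge u+3H$ and $\psi(x_1)<2\delta$. By Lemma 1, the set $E_1=\{\psi<3\delta\}\subset Z$ has $\mu(E_1)\ge c_n$. On $E_1$ we have $u<3\delta$, $H<3\epsilon$ and $|Du|\le1/r$. Thus $Y_1=Du(E_1)$ satisfies
$$Y_1\subset Y,\qquad|Y_1|\ge c_n,\qquad\tilde\phi\ge\log\frac1{48\epsilon}\ \text{ on }Y_1.$$

**Step 4: a set where $\tilde\phi$ vanishes.** We find $Y_2\subset Y$ with $|Y_2|\ge c_n$ and $\tilde\phi=0$ on $Y_2$.

Suppose first that every $z\in\overline S$ with $u(z)<3\delta$ has $\operatorname{dist}(z,\partial S)\ge\delta r$. Then $u\ge3\delta$ on $\partial S$. Apply Lemma 1 to $u+1-H$ at $x_2$, with $t=\delta$. The set $E_2=\{u+1-H<3\delta\}$ has $\mu(E_2)\ge c_n$. On it we have $u<3\delta$, $\phi=0$ and $|Du|\le1/(\delta r)$. Take $Y_2=Du(E_2)$.

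Otherwise some $z\in\overline S$ has $u(z)<3\delta$ and $\operatorname{dist}(z,\partial S)<\delta r$. Take a supporting hyperplane at a boundary point nearest to $z$, with outer unit normal $\nu$. Let $\ell\ge0$ be the distance to this hyperplane on $\overline S$. Then $D\ell=-\nu$, $\ell(z)<\delta r$ and $\ell\ge\operatorname{dist}(\cdot,\partial S)$.

Take $Y_2=B+\nu/r$. For $y\in Y_2$, comparing $\xi(y)$ with $z$ gives
$$u(\xi(y))+\ell(\xi(y))/r\le u(z)+\ell(z)/r+\delta<5\delta.$$
Hence $y\in Y$ and $\operatorname{dist}(\xi(y),\partial S)<r$. So $\xi(y)\notin Z$, and $\tilde\phi(y)=0$.

In both cases, (13) shows that the means of $\tilde\phi$ over $Y_1$ and $Y_2$ differ by at most $C$. Therefore $\log(1/(48\epsilon))\le C$. ∎

**Proof of Theorem C(b) and (c).** Fix $x\in\Omega$ and put $\omega(h)=\operatorname{osc}_{S(x,h)}v$. On $S=S(x,h)$, the function $H=v-w_S$ solves $LH=0$ and equals $v$ on $\partial S$. Hence $\operatorname{osc}_SH\le\omega(h)$. Proposition 6 and (11) give
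$$\omega(h/32)\le\theta\,\omega(h)+3\operatorname{osc}_\Gamma v+Ch^\kappa\|F\|_*.$$
The middle term vanishes in (b). In (c) it is at most $Ch^{s\sigma}\|v\|_{C^\sigma(\partial\Omega)}$.

Let $N=\|F\|_*$ in (b), and $N=\|F\|_*+\|v\|_{C^\sigma(\partial\Omega)}$ in (c). As in (a), $\|v\|_\infty\le CN$. Iterating from $h_\Omega$ gives $\omega(h)\le CNh^\gamma$ (see [6, Lemma 8.23]). Every $z\in\Omega\setminus\{x\}$ lies in $S(x,C|z-x|)$, so the Hölder estimate follows. ∎

## 6. Proof of Theorem A

In Lemmas 7 and 8 we assume that $S_4\Subset\Omega$ and that (D) holds for sections compactly contained in $\Omega$. Their constants depend on $n,\Theta,h_0$ and the shape of $S_4$, unless stated otherwise. Lemma 7 is a version of the classical geometry of sections [1, 5, 8]. We include a proof to obtain it under (D), with the stated exponent.

Let $S=S(x,h)\Subset\Omega$ and $b_x(z)\le(1-t)h$, where $t>0$. Normalizing $S$ and applying Lemma 1 to $b_x$ at $z$ shows that
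$$z+c_nt^n\Theta^{-1}(S-S)\subset S.\tag{14}$$
Since $S_t\supset x_0+\frac t4(S_4-x_0)$, it follows that $\operatorname{dist}(S_s,\partial S_t)\ge c(s,t)>0$ for $0<s<t\le4$. By convexity, $|Du-Du(x_0)|\le C$ on $S_3$.

We will also use an elementary consequence of convexity and $b_x\ge0$. If $B_{2r}(x)\subset\Omega$, then
$$\sup_{B_r(x)}|Du-Du(x)|\le r^{-1}\sup_{B_{2r}(x)}b_x.\tag{15}$$

**Lemma 7.** *There are $c_*=c_*(n,\Theta)\in(0,1)$ and $\tau=C_n\Theta\ge2$ such that, for $x\in S_3$ and $h\le c_*h_0$,*
$$S(x,h)\subset S_4,\qquad\operatorname{diam}S(x,h)\le Ch^{1/\tau}.$$
*Moreover, $[Du]_{C^{1/\tau}(S_2)}\le C$.*

*Proof.* Assume $h_0=1$ and $u=b_{x_0}$. In the proof of the inclusion, constants depend only on $n$ and $\Theta$.

Fix $x\in S_3$. The function $a=4-u+b_x$ is affine, and $1<a(x)\le4$. For $0<\epsilon\le1$ put
$$K_\epsilon=\{b_x<\epsilon a\},\qquad m_\epsilon=\sup_{K_\epsilon}a.$$
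These sets contain $x$ and increase with $\epsilon$, and $K_1=S_4$. Each $K_\epsilon$ is a section of height at most $\epsilon m_\epsilon$. Since $a>0$ on $S_4$, applying (14) in $S_4$ at the point $x$ gives $m_1\le C$. Thus $1<m_\epsilon\le C$.

Choose $z\in\overline{K_{\epsilon/2}}$ with $a(z)=m_{\epsilon/2}$. Then $\epsilon a(z)-b_x(z)\ge\epsilon/2$. Applying (14) in $K_\epsilon$ at $z$ gives
$$m_\epsilon\ge m_{\epsilon/2}+c\operatorname{osc}_{K_\epsilon}a.$$
Summing over dyadic $\epsilon$, we find $\epsilon=2^{-k}$ with $k\le C$ and $\operatorname{osc}_{K_\epsilon}a\le1/2$. For this $\epsilon$ we have $b_x=\epsilon a\ge\epsilon/2$ on $\partial K_\epsilon$. Hence $S(x,\epsilon/2)\subset K_\epsilon\subset S_4$, which proves the inclusion.

Next let $x\in S_3$ and $0<b_x(z)\le c_*/2$. By (14), the point $z+(z-x)/\tau$ lies in $S(x,2b_x(z))$, where $\tau=C_n\Theta$. Convexity gives
$$b_x(z)+b_z(x)=Db_x(z)\cdot(z-x)\le\tau\,b_x(z).\tag{16}$$
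For a unit vector $e$, put $\varphi(t)=b_x(x+te)$. By (16), $t^{-\tau}\varphi(t)$ is nonincreasing until $\varphi$ reaches $c_*/2$. This happens at some $t\le\operatorname{diam}S_4$. So $\varphi(t)\ge ct^\tau$ in that range, which gives the diameter bound.

Finally let $x\in S_2$ and $z=x+te$ with $0<t\le c$. Then $z\in S_3$ and $b_z(x)\le c_*/2$. Exchanging $x$ and $z$ in (16) gives $t\varphi'\le\tau(t\varphi'-\varphi)$. Hence $t\varphi'\ge(1+1/\tau)\varphi$, and $\varphi(t)\le Ct^{1+1/\tau}$. Now use (15) and the gradient bound on $S_3$. ∎

**Lemma 8.** *If $LH=0$ in $S_{3/2}$ and $p>0$, then*
$$\sup_{S_{5/4}}|H|\le C_p\|H\|_{L^p(S_{3/2},\mu)}.$$

*Proof.* Put $d=\operatorname{dist}(\cdot,\partial S_{4/3})$, and let $x$ maximize $d^{n\tau/p}|H|$ on $\overline{S_{4/3}}$. We may assume that the maximum is positive and that $H(x)>0$.

By maximality, $H\le\frac87H(x)$ on the ball of radius $c_pd(x)$ about $x$. By Lemma 7, this ball compactly contains $S(x,r)$ with $r=c_p'd(x)^\tau$. Lemma 2 gives
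$$\int_{S_{3/2}}|H|^p\,d\mu\ge c\,H(x)^pd(x)^{n\tau}.$$
Since $d\ge c$ on $S_{5/4}$, the lemma follows. ∎

By Lemma 7 we can fix $h_1\ge c$ such that $S(x,h_1)\Subset S_{5/4}$ for $x\in S_1$, and $S(x,h_1)\Subset S_1$ for $x\in S_{1/2}$.

**Proof of Theorem A.** The last assertion is contained in Lemma 7.

The restriction of $u$ to $\Omega'=S_{3/2}$ is regular. Its sections $S(x,h)\cap\Omega'$ satisfy (D) with constant $(4/c_*)^n\Theta$. Indeed, for $h\le c_*h_0$ we have $S(x,h)\Subset\Omega$, and for larger $h$ we use $\Omega'\subset S_4$. Theorem C(b) therefore gives
$$\|w_{\Omega'}\|_{C^\gamma(\overline{\Omega'})}\le C\|F\|_*.$$

The function $H=v-w_{\Omega'}$ solves $LH=0$ in $\Omega'$. Since $\mu(S_4)\le C$, Lemma 8 bounds $\sup_{S_{5/4}}|H|$ by the right side of (3). For $x\in S_1$ and $h\le h_1$, iterating Proposition 6 with $\Gamma=\emptyset$ gives
$$\operatorname{osc}_{S(x,h)}H\le Ch^{\gamma'}\sup_{S_{5/4}}|H|,\qquad\gamma'=\gamma'(n,\Theta)>0.$$
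Since $b_x(z)\le C|z-x|$ for $x,z\in S_1$, this bounds $H$ in $C^{\gamma'}(S_1)$. Estimate (3) follows with exponent $\min\{\gamma,\gamma'\}$. ∎

## 7. Proof of Theorem B

Write $q=q_\alpha$. Then $q>n\ge2$ and $n/(2q)=\alpha/(1+\alpha)$.

**Upper bound.** Let $M=[Du]_{C^\alpha(S_2)}$ and $M'=M^{1/(1+\alpha)}$. Since $b_{x_0}=h_0$ on $\partial S_1$, we have $M\ge c$.

Fix $x\in S_1$, $h\le h_1$ and $T=S(x,h)$. Let $z\in T$ and $r=c(h/M)^{1/(1+\alpha)}$, with $c$ so small that $\overline B_r(z)\subset S_2$. Moving a distance $r$ from $z$ in the direction of $-Db_x(z)$ gives
$$0\le h-r|Db_x(z)|+Mr^{1+\alpha}.$$
By (5), it follows that $\operatorname{diam}Du(T)\le CM'|T|^{1/q}$.

Normalize $T$, divide $u$ by $h$, and apply Lemma 8 with $T$ in the role of $S_4$. Scaling back, we obtain
$$|H(x)|\le C|T|^{-1/2}\|H\|_{L^2(T)}\qquad\text{whenever }LH=0\text{ in }T.\tag{17}$$

Put $T_j=S(x,2^{-j}h_1)$ and $w_j=w_{T_j}$. By (5), $|T_j|$ is comparable to $2^{-jn/2}$. By Proposition 3,
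$$a_j:=|T_j|^{-1/2}\|w_j\|_{L^2(T_j)}\le CM'|T_j|^{\frac1q-\frac12}\|F\|_{L^2(T_j)}\le CM'|T_j|^{\frac1q-\frac12}\int_0^{|T_j|}F^*(s)\,\frac{ds}{\sqrt s}.$$
The last step is the embedding $L^{2,1}\subset L^2$. Because $q>2$,
$$\sum_{j:\,|T_j|>s}|T_j|^{\frac1q-\frac12}\le Cs^{\frac1q-\frac12}.$$
Hence $\sum_ja_j\le CM'\|F\|_{L^{q,1}}$.

By (4), $w_j(x)\to0$. Therefore
$$w(x)=(w-w_0)(x)+\sum_{j\ge0}(w_j-w_{j+1})(x).$$
The function $w-w_0$ solves the homogeneous equation in $T_0$, and $w_j-w_{j+1}$ solves it in $T_{j+1}$. By (17), and by Proposition 3 on $S_2$,
$$|w(x)|\le C\|w\|_{L^2(S_2)}+C\sum_ja_j\le CM'\|F\|_{L^{q,1}}.$$
Thus $A^{1+\alpha}\le CM$.

**Lower bound.** Let $x\in S_{1/2}$, $h\le h_1$ and $T=S(x,h)\Subset S_1$. For a unit vector $e$, let $d_e$ be the width of $T$ in direction $e$. Take
$$F(z)=\big(e\cdot(z-x)\big)\,e\,1_T(z).$$
Then $\|F\|_{L^{q,1}}\le q\,d_e|T|^{1/q}$, and $w=w_{S_2}$ satisfies $Lw=1$ in $T$. So $w-b_x/(n\Lambda)$ is a subsolution in $T$. The maximum principle gives
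$$\frac h{n\Lambda}\le\max_{\partial T}w-w(x)\le CA\,d_e\,h^{n/(2q)}.$$
Hence $d_e\ge cA^{-1}h^{1/(1+\alpha)}$ for every $e$. Taking $h=h_1$ shows that $A\ge c$.

The function $e\mapsto d_e$ is the support function of $T-T$. By (14), $T$ therefore contains the ball of radius $cA^{-1}h^{1/(1+\alpha)}$ about $x$. Since $h\le h_1$ is arbitrary,
$$b_x(z)\le C(A|z-x|)^{1+\alpha}\qquad\text{for }|z-x|\le c/A.$$
By (15), after decreasing $c$,
$$|Du(z)-Du(x)|\le CA^{1+\alpha}|z-x|^\alpha\qquad\text{for }|z-x|\le c/A.$$
For the remaining $z\in S_{1/2}$, the same inequality follows from the gradient bound on $S_3$ and $A\ge c$. ∎

## 8. The optimal threshold, and comparison with (2)

**The threshold for the whole pinched class.** Call a constant *structural* if it depends only on $n,\lambda,\Lambda,h_0,\operatorname{diam}S_4$ and the exponents involved. Let $\alpha_*=\alpha_*(n,\Lambda/\lambda)$ be the supremum of the $\alpha\le1$ for which $[Du]_{C^\alpha(S_2)}$ has a structural bound for all pinched potentials. This is the optimal exponent in Caffarelli's interior estimate.

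**Corollary 9.** *For pinched $f$, estimate (3) with $p=2$ and $\|F\|_*=\|F\|_{L^q}$ holds with structural constants if $q>q_{\alpha_*}$. If $n<q<q_{\alpha_*}$, even its $L^\infty$ part fails.*

*Proof.* The first statement follows from Theorem A. For the second, write $q=q_\alpha$ with $\alpha_*<\alpha<1$, and suppose that the $L^\infty$ estimate holds. Applying it to $w_{S_2}$, together with Proposition 3 and $L^{q,1}\subset L^q$, gives a structural bound on $A$. By Theorem B, $[Du]_{C^\alpha(S_{1/2})}$ has a structural bound.

Apply this conclusion with $S(x,c_*h_0)$ in the role of $S_4$, for each $x\in S_2$. The section $S(x,c_*h_0/8)$ contains a ball about $x$ of structural radius. So $[Du]_{C^\alpha(S_2)}$ has a structural bound, contradicting $\alpha>\alpha_*$. ∎

**The improvement over (2) is strict.** The following is a standard laminate construction; compare [12].

**Proposition 10.** *For every $\varepsilon>0$ there are $\Lambda>1$ and smooth convex functions $u_k$ on $\mathbb R^n$, equal to $|x|^2/2$ outside $B_1$, such that:*

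* *$\Lambda^{-1}\le\det D^2u_k\le\Lambda$;*
* *$u_k-|x|^2/2\to0$ in $C^{1,\alpha}$ for every $\alpha<1$;*
* *$\int_{B_1}|D^2u_k|^{1+\varepsilon}\,dx\to\infty$.*

*Proof.* Suppose that $D^2u$ is a constant positive diagonal matrix on an open set $O\subset B_1$. Suppose its $i$-th entry is $d=ta+(1-t)a'$, with $a,a'>0$ and $0<t<1$.

Choose a smooth periodic $\varphi$ such that $d+\varphi''$ lies between $a$ and $a'$, and equals $a$ on an interval filling almost the fraction $t$ of a period. Choose $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$, equal to $1$ on an open set of almost full measure. Add $\delta^2\zeta(x)\varphi(x_i/\delta)$ to $u$.

As $\delta\to0$, this perturbation tends to zero in every $C^{1,\alpha}$ with $\alpha<1$. Up to an error $O(\delta)$, it changes only the $i$-th diagonal entry of the Hessian, and keeps that entry between $a$ and $a'$. On an open set of measure almost $t|O|$, the new Hessian is exactly the old one with $d$ replaced by $a$. We call this *splitting* $d$ into $a$ and $a'$.

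Fix $m>2$ and start from $\operatorname{diag}(s,1/s,1,\dots,1)$. First split $1/s$ into $1/(2s)$ and $m/s$. On the set where the second entry is $1/(2s)$, split $s$ into $2s$ and $2s/m$. For small parameters $\delta$, the Hessian stays positive definite and its determinant stays in $[1/(2m),2m]$. We reach $\operatorname{diag}(2s,1/(2s),1,\dots,1)$ on a fraction of the original set arbitrarily close to
$$\frac{m-1}{m-1/2}\cdot\frac{m-2}{2m-2}=\frac{m-2}{2m-1}.$$

Choose $m$ and $t_0$ with $(m-2)/(2m-1)>t_0>2^{-1-\varepsilon}$. Starting from $|x|^2/2$ on $B_1$, repeat this pair of splittings $k$ times, with total perturbation at most $1/k$ in $C^{1,1-1/k}$. The resulting function $u_k$ satisfies
$$\int_{B_1}|D^2u_k|^{1+\varepsilon}\,dx\ge|B_1|\,(2^{1+\varepsilon}t_0)^k\to\infty.\qquad∎$$

For this sequence, take $x_0=0$ and $h_0=1$ in Theorem A, and $\Omega=B_2$ in Theorem C(a),(b). These theorems give estimates uniform in $k$ for every $q>n$. In contrast, any $W^{2,1+\varepsilon'}$ bound uniform in $k$ requires $\varepsilon'<\varepsilon$. Both thresholds in (2) then exceed $2+2/\varepsilon$, which is arbitrarily large.
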